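\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[On a theorem of Schlumprecht and Troitsky]
{On the invariant subspaces of a quasi-affine transform of Read's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Read's operator $T$ on $\ell_1$ has no non-trivial invariant subspace.
Schlumprecht and Troitsky found a diagonal operator $D$ for which
$S=D^{-1}TD$ is bounded and does have one. We give a short proof of their
theorem. We define a functional $\phi\in c_0$ by a three-line recursion,
and read off from it a vector $x$ with $\phi(x)=1$ and $\phi(S^\ell x)=0$
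for all $\ell\geq1$. The resulting invariant subspace is weak$^*$-closed.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns an example related to the Invariant Subspace Problem.
That a bounded operator on an infinite-dimensional Banach space need not
have a non-trivial closed invariant subspace was discovered by
P.~Enflo~\cite{Enflo}, and C.~J.~Read \cite{Read85,Read86} constructed such
an operator $T$ on $\ell_1$. V.~Lomonosov~\cite{Lom} conjectured that no
adjoint operator could be of this kind. (Counterexamples on Hilbert space
have recently appeared; see \cite{Badea} and the references there.)

Motivated by the conjecture, Th.~Schlumprecht and V.~G.~Troitsky~\cite{ST}
showed that $T$ is not an adjoint. They then introduced a bounded diagonal
operator $D$, injective and with dense range, such that $S=D^{-1}TD$ is
bounded and is the adjoint of an operator on $c_0$. The relation $DS=TD$
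makes $S$ a \emph{quasi-affine transform} of $T$. Their main result
\cite[Theorem~3.1]{ST} is that $S$, unlike $T$, has a non-trivial closed
invariant subspace.

The proof in \cite{ST}, the only one known to us, constructs a vector and
shows that the span of its orbit stays away from the first unit vector. Most
of the work lies in an inductive distance estimate \cite[Lemma~3.4]{ST}, in
which an arbitrary linear combination is split several times and the supports
and norms of the pieces are compared. We need no such estimate. We start
instead from a functional $\phi$, whose values along the orbit of the first
unit vector form a sequence of integers with long runs of zeros. The orbit
vectors that immediately precede suitable runs converge, after normalization,
to the required vector. Since $\phi\in c_0$, we also obtain an invariant
subspace for the operator on $c_0$ whose adjoint is $S$.

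Two ingredients come from \cite{ST}: the identity (\ref{E:step}) below, and
the idea of obtaining a non-cyclic vector as a limit of multiples of orbit
vectors by iterating it. Moreover, our bound for $\phi$ is a dual form of one
of the norm comparisons in \cite[Lemma~3.4]{ST}. What is new is the explicit
functional and its use to select the vector. Functionals also enter the work
of S.~Grivaux and M.~Roginskaya \cite[Section~2]{GR}, who used Lomonosov's
inequality to find invariant subspaces for certain operators of Read's type
on Hilbert space. Their argument relies on the closures of orbits being
subspaces, a property specially built into those operators.

Section~\ref{S:op} recalls the operators and, for completeness, verifies that
$S$ is bounded and adjoint. Section~\ref{S:inv} proves the theorem. No result
of the papers cited is used in the proofs.

As in \cite{Read86,ST}, $(f_j)_{j\geq0}$ is the unit vector basis of $\ell_1$
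and $F$ is its linear span. The scalars may be real or complex, and all
intervals are intervals of integers.

\section{The operator $D^{-1}TD$ is bounded and adjoint}\label{S:op}

The parameters of Read's construction are positive integers
$a_1<b_1<a_2<b_2<\cdots$. Put $a_0=b_0=1$ and $v_n=n(a_n+b_n)$ for $n\geq0$.
The standing assumption in \cite{Read86,ST} is that the parameters increase
sufficiently rapidly, that is, each exceeds a suitable function of its
predecessors. All we need is that, for $n\geq1$,
\begin{equation}\label{E:growth}
  a_n\geq4(v_{n-1}+1),\qquad b_n\geq4(na_n+1),\qquad a_n\geq b_{n-1}^{2n}.
\end{equation}

For $1\leq r\leq n$ let
\[
  A_{n,r}=[ra_n,\;ra_n+v_{n-r}],\qquad
  C_{n,r}=[r(a_n+b_n),\;na_n+rb_n].
\]
The intervals $A_{n,1},\dots,A_{n,n},C_{n,1},\dots,C_{n,n}$ lie in
$(v_{n-1},v_n]$ in this order, and the last of them is $\{v_n\}$. The rest of
$(v_{n-1},v_n]$ consists of $2n$ \emph{gaps}. We write $A'_{n,r}$ for the gap
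just before $A_{n,r}$ and $C'_{n,r}$ for the gap just before $C_{n,r}$; in
particular, $A'_{n,1}=(v_{n-1},a_n)$. Set
\[
  \lambda_j=2^{((r-\frac12)a_n-j)/\sqrt{a_n}}\ \text{ on }A'_{n,r},\qquad
  \lambda_j=2^{((r-\frac12)b_n-j)/\sqrt{b_n}}\ \text{ on }C'_{n,r}.
\]

\begin{defin}
Let $(e_j)_{j\geq0}$ be the linear basis of $F$ determined by $e_0=f_0$ and
the triangular system
\[
  f_j=\begin{cases}
    a_{n-r}(e_j-e_{j-ra_n})&\text{if }j\in A_{n,r},\\
    e_j-b_ne_{j-b_n}&\text{if }j\in C_{n,r},\\
    \lambda_je_j&\text{if $j$ lies in a gap.}
  \end{cases}
\]
Read's operator is given on $F$ by $Te_j=e_{j+1}$. Let $Df_j=\frac1rf_j$ for
$j\in A_{n,r}$, let $Df_j=f_j$ for all other $j$, and put $S=D^{-1}TD$.
\end{defin}

The vectors $\hat e_j=D^{-1}e_j$ form a linear basis of $F$ with
$\hat e_0=f_0$ and $S\hat e_j=\hat e_{j+1}$. Applying $D^{-1}$ to the system
above gives
\begin{equation}\label{E:rel}
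  f_j=\begin{cases}
    \frac{a_{n-r}}{r}(\hat e_j-\hat e_{j-ra_n})&\text{if }j\in A_{n,r},\\
    \hat e_j-b_n\hat e_{j-b_n}&\text{if }j\in C_{n,r},\\
    \lambda_j\hat e_j&\text{if $j$ lies in a gap.}
  \end{cases}
\end{equation}
If $0\leq k\leq v_{n-r}$, then $k+ra_n\in A_{n,r}$ and
$k+ra_n+tb_n\in C_{n,t}$ for $1\leq t\leq r$. Hence (\ref{E:rel}) telescopes to
\begin{equation}\label{E:step}
  b_n^{-r}\hat e_{k+r(a_n+b_n)}
  =\hat e_k+\frac{r}{a_{n-r}}f_{k+ra_n}
   +\sum_{t=1}^rb_n^{-t}f_{k+ra_n+tb_n}.
\end{equation}
Note that the last sum has norm at most $1$.

The next fact is from \cite{ST}; its verification follows the usual pattern
for Read's operators.

\begin{prop}\label{P:bounded}
$S$ extends to a bounded operator on $\ell_1$, and this extension is the
adjoint of an operator on $c_0$.
\end{prop}

\begin{proof}
We have to show that the columns of the matrix of $S$ are bounded in $\ell_1$
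and that each row tends to zero. If $j$ and $j+1$ lie in the same interval
$A_{n,r}$, $C_{n,r}$, $A'_{n,r}$ or $C'_{n,r}$, then (\ref{E:rel}) gives
$Sf_j=w_jf_{j+1}$ with $1\leq w_j\leq2$. So it suffices to prove that
$\norm{Sf_j}\to0$ along the right endpoints of these intervals.

Put $\alpha_n=2^{-\sqrt{a_n}/4}$ and $\beta_n=2^{-\sqrt{b_n}/4}$. By
(\ref{E:growth}), $\norm{\hat e_j}=1/\lambda_j\leq\alpha_n$ at the first point
of $A'_{n,r}$, and $\lambda_j\leq\alpha_n$ at its last point. The same holds
for $C'_{n,r}$ with $\beta_n$ in place of $\alpha_n$. Therefore we have
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
  j&Sf_j&\text{bound for }\norm{Sf_j}\\ \hline
  \max A'_{n,r}&\lambda_j\hat e_{ra_n}&(n+1)\alpha_n\\
  \max C'_{n,r}&\lambda_j\hat e_{r(a_n+b_n)}&(n+2)b_n^n\beta_n\\
  \max C_{n,r}&\hat e_{j+1}-b_n\hat e_{j+1-b_n}&(1+b_n)\beta_n\\
  \max A_{n,r}&\frac{a_{n-r}}{r}(\hat e_{j+1}-\hat e_{v_{n-r}+1})
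     &\frac2r\,a_{n-r}\alpha_{n-r+1}
\end{array}
\]
The first two lines use (\ref{E:rel}) and (\ref{E:step}) with $k=0$; in the
last two, every $\hat e$ is indexed by the first point of a gap. Since
$b_n>a_n\geq4^n$, the first three bounds tend to zero as $n\to\infty$. So does
the fourth, uniformly in $r$, because $a_s\alpha_{s+1}\to0$ as $s\to\infty$ and
$\max(r,n-r)\geq n/2$.
\end{proof}

\section{An invariant subspace of $D^{-1}TD$}\label{S:inv}

\begin{thm}\label{T:main}
There is a closed subspace $M$ of $\ell_1$, different from $\{0\}$ and
$\ell_1$, such that $SM\subseteq M$. It can be chosen weak$^*$-closed with
respect to $c_0$.
\end{thm}

The subspace will be the common kernel of the functionals $\phi\circ S^\ell$,
$\ell\geq1$, for a suitable $\phi$. Call $A_{n,r}$ \emph{kept} if
$r<a_{n-r+1}$, and \emph{dropped} otherwise. Define non-negative integers
$\gamma_j$ by $\gamma_0=1$ and, for $j\geq1$,
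\begin{equation}\label{E:gamma}
  \gamma_j=\begin{cases}
    \gamma_{j-ra_n}&\text{if $j$ lies in a kept $A_{n,r}$,}\\
    b_n\gamma_{j-b_n}&\text{if }j\in C_{n,r},\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
Let $\phi$ be the linear functional on $F$ with $\phi(\hat e_j)=\gamma_j$.
(If no interval were dropped, $\phi$ would be the coordinate functional
of $f_0$.)

\begin{prop}\label{P:phi}
The sequence $(\gamma_j)$ and the functional $\phi$ have these properties.
\begin{enumerate}
\item[a)] Let $v_{n-1}<j\leq v_n$. If
\[
  j=k+ra_n+tb_n\quad\text{with $A_{n,r}$ kept,}\quad
  0\leq k\leq v_{n-r},\quad 0\leq t\leq r,
\]
then $\gamma_j=b_n^t\gamma_k$. If $j$ is not of this form, then $\gamma_j=0$.
\item[b)] $\gamma_j\leq b_n^n$ whenever $j\leq v_n$.
\item[c)] $\phi(f_j)\to0$. Thus $\phi$ extends to a bounded functional on
$\ell_1$, given by an element of $c_0$.
\end{enumerate}
\end{prop}

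\begin{proof}
(a) The formula follows by applying (\ref{E:gamma}) $t+1$ times. Conversely,
if $\gamma_j\neq0$, then $j$ lies in a kept $A_{n,r}$ or in some $C_{n,t}$. In
the second case $\gamma_j=b_n^t\gamma_{j-tb_n}$ and
$ta_n\leq j-tb_n\leq na_n$, so $j-tb_n$ lies in a kept $A_{n,r}$ with $r\geq t$.

(b) This follows from (a) by induction on $n$, as
$b_n^tb_{n-r}^{n-r}\leq b_n^n$ for $t\leq r$.

(c) Comparing (\ref{E:rel}) with (\ref{E:gamma}), we see that $\phi(f_j)=0$
for all $j\geq1$ outside the dropped intervals. Let $j$ lie in a dropped
$A_{n,r}$ and put $s=n-r$. Then $r\geq a_{s+1}\geq b_s^{2s+2}$ and
$j-ra_n\leq v_s$, so (b) gives
\[
  \abs{\phi(f_j)}=\frac{a_s}{r}\,\gamma_{j-ra_n}
  \leq\frac{b_s^{s+1}}{r}\leq\frac1{\sqrt r}.
\]
For each $r$, only finitely many intervals $A_{n,r}$ are dropped, and (c)
follows.
\end{proof}

The functional now selects the vectors. For $n\geq0$ let
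\[
  j_n=\max\{j\leq v_n:\gamma_j\neq0\},\qquad
  p_n=\gamma_{j_n},\qquad x_n=\hat e_{j_n}/p_n.
\]

\begin{lem}\label{L:step}
If $s\geq0$ and $n=s+a_s$, then $p_n\geq2p_s$ and $\norm{x_n-x_s}\leq2/p_s$.
\end{lem}

\begin{proof}
Put $r=a_s$, so that $n-r=s$. The interval $A_{n,r}$ is kept, since
$a_s<a_{s+1}$. For $q>r$ the interval $A_{n,q}$ is dropped, since
$a_{n-q+1}\leq a_s<q$. For $q<r$, the indices that arise from $A_{n,q}$ in
Proposition~\ref{P:phi}(a) are less than $(q+1)a_n+qb_n<r(a_n+b_n)$. Hence
$j_n$ arises from $A_{n,r}$, with $k=j_s$ and $t=r$:
\[
  j_n=j_s+r(a_n+b_n),\qquad p_n=b_n^rp_s\geq2p_s.
\]
As $r=a_{n-r}$, identity (\ref{E:step}) gives
$\norm{b_n^{-r}\hat e_{j_n}-\hat e_{j_s}}\leq2$. Now divide by $p_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $n_0=0$ and $n_{i+1}=n_i+a_{n_i}$. By Lemma~\ref{L:step},
$p_{n_i}\geq2^i$, and $(x_{n_i})$ converges in norm to some $x\in\ell_1$.

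Since $(v_n,a_{n+1})$ is a gap, $\gamma_j=0$ for $j_n<j<a_{n+1}$. Therefore
$\phi(S^\ell x_n)=\gamma_{j_n+\ell}/p_n$ equals $1$ for $\ell=0$ and vanishes
for $1\leq\ell<a_{n+1}-v_n$. As $a_{n+1}-v_n\to\infty$ and $\phi$ and $S$ are
continuous, we get
\[
  \phi(x)=1\qquad\text{and}\qquad\phi(S^\ell x)=0\quad\text{for all }\ell\geq1.
\]
Thus the closed $S$-invariant subspace
\[
  M=\{y\in\ell_1:\phi(S^\ell y)=0\text{ for all }\ell\geq1\}
\]
contains $x\neq0$. It does not contain $f_0$, because $A_{1,1}=\{a_1\}$ is kept
and so $\phi(S^{a_1}f_0)=\gamma_{a_1}=1$. Finally, $M$ is weak$^*$-closed,
since $\phi$ and $S$ are weak$^*$-continuous.
\end{proof}

\begin{remark}
Let $R$ be the operator on $c_0$ with $R^*=S$. The closed span of the vectors
$R^\ell\phi$, $\ell\geq1$, has annihilator $M$, so it is a non-trivial
invariant subspace of $R$. The question raised in \cite{ST}, whether
\emph{every} quasi-affine transform of $T$ that is adjoint to an operator on
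$c_0$ has a non-trivial invariant subspace, is not settled by our argument.
\end{remark}

\end{document}
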